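\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Dh}{\mathrm{D}}
\newcommand{\Eh}{\mathrm{E}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\USig}{\mathrm{U}\Sigma}
\newcommand{\UPi}{\mathrm{U}\Pi}

\title{Unambiguous Computation: Exact Levels in Boolean Hierarchies\\
and the Limits of Sparse Turing-Complete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemaspaandra and Rothe proved that the Boolean hierarchy and the symmetric difference hierarchy over a class closed under intersection both capture its Boolean closure. They asked for tight level-wise containments, and conjectured that an exponential increase in level is necessary for UP in some relativized world. We determine the exact containments between all levels of the four standard hierarchies, and we show that they are optimal for UP relative to a random oracle. In particular, the conjecture is true. For $k\geq 3$, level $k$ of the symmetric difference hierarchy requires exactly level $2^k+1$ ($k$ odd) or $2^k+2$ ($k$ even) of the Boolean hierarchy. One level more is necessary and sufficient for all Boolean combinations of $k$ sets.

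They also asked whether a sparse Turing-complete set for UP collapses the unambiguous polynomial hierarchy. We give a relativized world in which UP has such a set and that hierarchy is infinite.
\end{abstract}

\section{Introduction}

Much of the structure theory of NP rests on two properties that UP~\cite{Val76} is not known to share: closure under union, and the existence of complete sets. Hemaspaandra and Rothe~\cite{HR97} studied what survives without them. They obtained UP analogs of two well-known results about NP, each quantitatively weaker than the original. In this paper we determine how much of that loss is unavoidable.

The Boolean hierarchy over NP can be defined by alternating sums (C), nested differences (D), unions of differences (E), or symmetric differences (SD), and the four definitions agree level by level~\cite{CGH88,KSW87}. The main theorem of~\cite{HR97} says that the C and SD hierarchies still capture the Boolean closure of any class $\K$ that contains $\emptyset$ and $\Sigma^*$ and is closed under intersection. Its quantitative form \cite[Corollary~3.7 and Remark~3.8]{HR97} gives
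\[
\SD_k(\K)\subseteq \Ch_{2^{k+1}-k-2}(\K)
\qquad\text{and}\qquad
\Ch_k(\K)\subseteq \SD_{\lfloor 2^{k+1}/3\rfloor}(\K).
\]
Remark~3.8 there poses the problem of finding containments that are tight up to the limits of relativizing techniques, and conjectures that some exponential increase is needed.

Section~\ref{sec:bh} solves this problem. We lower the first bound, for every $k\geq3$, to $2^k+1$ or $2^k+2$ according as $k$ is odd or even. We prove that this new bound and the second bound above are exactly optimal for UP relative to a random oracle. More generally, we find the optimal level for each of the sixteen ordered pairs of hierarchies and every $k$ (Theorem~\ref{t:table}), and the optimal levels of C and SD for arbitrary Boolean combinations of $k$ sets (Theorem~\ref{t:all}). Since relativized UP is itself closed under intersection, the optimality for general $\K$ is unconditional. For unrelativized UP, any one of our separations would imply $\Pt\neq\UP$.

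A sparse Turing-complete set for NP collapses the polynomial hierarchy~\cite{KL80,Kad89}. For UP, it is shown in~\cite{HR97} that such a set moves each level $k\geq3$ of the unambiguous polynomial hierarchy into level $k-1$ of its promise version. Whether it causes a collapse is left open there. Section~\ref{sec:sparse} shows that no relativizing proof can give a collapse, or even a move by two levels.

\section{Notations}

Our alphabet is $\Sigma=\{0,1\}$, $\langle\cdot,\ldots,\cdot\rangle$ is a standard tupling function, and $A\oplus B$ is the join of $A$ and $B$. A \emph{tally} set is a subset of $0^*$. An NPOM is a nondeterministic oracle machine with a polynomial clock that does not depend on the oracle. It is \emph{unambiguous relative to $A$} if, with oracle $A$, it has at most one accepting path on every input. The languages accepted in this way form $\UP^A$. A random oracle contains each string independently with probability $1/2$.

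An \emph{$\cap$-class} is a class of languages that contains $\emptyset$ and $\Sigma^*$ and is closed under intersection. Every $\UP^A$ is an $\cap$-class.

Let $[k]=\{1,\ldots,k\}$. We view a Boolean function of $x_1,\ldots,x_k$ as a map $f:2^{[k]}\to\{0,1\}$, whose argument lists the true variables. For languages $L_1,\ldots,L_k$ and a class $\K$, put
\[
f(L_1,\ldots,L_k)=\{x\mid f(\{i\mid x\in L_i\})=1\},\qquad
f(\K)=\{f(L_1,\ldots,L_k)\mid L_1,\ldots,L_k\in\K\}.
\]
A \emph{term} is either the constant $0$ or a monomial $\mu_T=\prod_{i\in T}x_i$, where $\mu_\emptyset=1$. Every term $t$ is monotone and satisfies
\begin{equation}\label{e:term}
t(S\cap S')=t(S)\,t(S').
\end{equation}
We write $f\preceq g$ if $f=g(t_1,\ldots,t_m)$ for some terms $t_1,\ldots,t_m$. This relation is transitive.

\section{Exact Containments among Boolean Hierarchies over Classes Closed Under Intersection}\label{sec:bh}

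It is convenient to describe the four hierarchies by the functions that generate their levels.

\begin{definition}\cite{CGH88,KSW87,HR97}\quad
For $k\geq1$, the classes $\Ch_k(\K)$, $\Dh_k(\K)$, $\Eh_k(\K)$, and $\SD_k(\K)$ are $c_k(\K)$, $d_k(\K)$, $e_k(\K)$, and $s_k(\K)$, respectively, for the following functions.
\begin{enumerate}
\item \emph{Alternating sums:} $c_k(S)=\max(S\cup\{0\})\bmod 2$.
\item \emph{Nested differences:} $d_k(S)=\max\{j\geq 0\mid [j]\subseteq S\}\bmod 2$.
\item \emph{Unions of differences:} $e_{2r}=\bigvee_{i=1}^r(x_{2i-1}\wedge\neg x_{2i})$ and $e_{2r+1}=e_{2r}\vee x_{2r+1}$, where $e_0=0$.
\item \emph{Symmetric differences:} $s_k(S)=|S|\bmod 2$.
\end{enumerate}
\end{definition}

Let $R(1)=1$, $R(2)=4$, and
\[
R(k)=\begin{cases}2^k+1&\text{if $k\geq3$ is odd,}\\ 2^k+2&\text{if $k\geq4$ is even.}\end{cases}
\]

\begin{theorem}\label{t:table}
For $\mathrm X,\mathrm Y\in\{\Ch,\Dh,\Eh,\SD\}$ and $k\geq1$, let $\lambda$ be the entry in row $\mathrm X_k$ and column $\mathrm Y$ below. If no condition of the entry is met, let $\lambda=\infty$.
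\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 &\Ch&\Dh&\Eh&\SD\\ \hline
\Ch_k & k & k\text{ if }k\leq2 & k\text{ if }k\leq3 & \lfloor 2^{k+1}/3\rfloor\\
\Dh_k & k&k&k&k\\
\Eh_k,\ k=2r & 2^{r+1}-2 & k\text{ if }k=2 & k & 3^r-1\\
\Eh_k,\ k=2r+1 & 2^{r+1}-1 & k\text{ if }k=1 & k & 2\cdot3^r-1\\
\SD_k & R(k) & k\text{ if }k=1 & R(k)\text{ if }k\leq2 & k
\end{array}
\]
\begin{enumerate}
\item If $m\geq\lambda$, then $\mathrm X_k(\K)\subseteq\mathrm Y_m(\K)$ for every $\cap$-class $\K$.
\item With probability one, a random oracle $A$ satisfies $\mathrm X_k(\UP^A)\not\subseteq\mathrm Y_m(\UP^A)$ for all $\mathrm X$, $\mathrm Y$, $k$, and $1\leq m<\lambda$.
\end{enumerate}
\end{theorem}

Apart from small cases, the containments in the table that appear in~\cite{HR97} are the bound $\lfloor2^{k+1}/3\rfloor$ and $\Dh_k(\K)\subseteq\Ch_k(\K)\cap\Eh_k(\K)$. The infinite entries of column E were obtained there for a specially constructed oracle \cite[Theorem~3.13]{HR97}.

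Our second theorem is the optimal quantitative form of the statement that C and SD capture the Boolean closure.

\begin{theorem}\label{t:all}
For every Boolean function $f$ of $k\geq 1$ variables and every $\cap$-class $\K$,
\[
f(\K)\subseteq \Ch_{R(k)+f(\emptyset)}(\K)\cap\SD_{2^k-1+f(\emptyset)}(\K).
\]
For each $k$ and each value of $f(\emptyset)$, both indices are the least that work for all such $f$, already when $\K$ is UP relative to a random oracle.
\end{theorem}

We first reduce both theorems to questions about $\preceq$. Related criteria for specially constructed oracles are known for closure properties of $\#\Pt$~\cite{HVW95,IP22}. Random oracles~\cite{BG81} were applied to the Boolean hierarchy over NP by Cai~\cite{Cai87} and to unambiguous computation by Beigel~\cite{Bei89}. As in \cite[Theorem~3.13]{HR97}, we exploit the fact that accepting paths survive when witnesses they do not query are added to the oracle.

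\begin{theorem}\label{t:crit}
Let $f$ and $g$ be Boolean functions.
\begin{enumerate}
\item If $f\preceq g$, then $f(\K)\subseteq g(\K)$ for every $\cap$-class $\K$.
\item If $f\not\preceq g$, then $f(\UP^A)\not\subseteq g(\UP^A)$ with probability one.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~1 holds because a term applied to sets in $\K$ gives a set in $\K$.

For Part~2, let $f$ and $g$ have $k$ and $m$ variables. For $i\in[k]$, let $h_i^A(w)$ be the string of length $3|w|$ whose $b$th bit is $1$ if and only if $\langle i,w,b\rangle\in A$. Define the test languages
\[
L_i^A=\{\langle y_1,\ldots,y_k\rangle\mid y_i\text{ is in the range of }h_i^A\}.
\]
The probability that $h_i^A$ is not injective on $\Sigma^n$ is at most $2^{2n}2^{-3n}$. By the Borel--Cantelli lemma, almost surely only finitely many strings have two preimages, and then $L_i^A\in\UP^A$.

Suppose that $f(\UP^A)\subseteq g(\UP^A)$ with positive probability. We show that $f\preceq g$. There are countably many tuples of NPOMs, so for some $N_1,\ldots,N_m$ the following event $\mathcal G$ has positive probability: every $N_j$ is unambiguous relative to $A$, and
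\[
f(L_1^A,\ldots,L_k^A)=g(L(N_1^A),\ldots,L(N_m^A)).
\]
By the Lebesgue density theorem, there is a setting $\sigma$ of finitely many oracle bits with $\Pr[\mathcal G\mid\sigma]>1-2^{-k-1}$. Let $n$ be so large that $\sigma$ fixes no string $\langle i,w,b\rangle$ with $|w|=n$.

Draw $A$ conditioned on $\sigma$. Independently and uniformly draw $w_1,\ldots,w_k\in\Sigma^n$ and $y_1,\ldots,y_k\in\Sigma^{3n}$, and put $x=\langle y_1,\ldots,y_k\rangle$. For $S\subseteq[k]$, let $A_S$ be $A$ with the value $h_i(w_i)$ overwritten by $y_i$ for each $i\in S$. Say that a path \emph{touches $i$} if it queries some string $\langle i,w_i,b\rangle$. Consider three conditions.
\begin{enumerate}
\item[(a)] $A_S\in\mathcal G$ for all $S$.
\item[(b)] For all $i$, $y_i$ is not in the range of $h_i^A$.
\item[(c)] For all $S$ and $j$, the first accepting path of $N_j^{A_S}(x)$, if there is one, touches no $i\notin S$.
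\end{enumerate}
Each $A_S$ has the same distribution as $A$, so (a) fails with probability less than $1/2$. Condition (b) fails with probability at most $k2^{-2n}$. If $i\notin S$, then $w_i$ is independent of $(A_S,x)$. Hence (c) fails with probability at most $2^kmk\,p(n)2^{-n}$, where the polynomial $p(n)$ bounds the running times on $x$. For large $n$ we may therefore fix an outcome satisfying all three conditions.

Let $t_j(S)=1$ if $N_j^{A_S}(x)$ accepts, and $t_j(S)=0$ otherwise. By (b), $x\in L_i^{A_S}$ if and only if $i\in S$. So (a) gives $f=g(t_1,\ldots,t_m)$.

It remains to see that each nonzero $t_j$ is a monomial. Whenever $t_j(S)=1$, let $\rho_S$ be the accepting path and let $T_S$ be the set of indices it touches. By (c), $T_S\subseteq S$, so $\rho_S$ is an accepting path relative to $A_{S'}$ for every $S'\supseteq T_S$. This includes $S'=[k]$. As $N_j$ is unambiguous relative to $A_{[k]}$, all the paths $\rho_S$ are the same, and all the sets $T_S$ equal one set $T$. Thus $t_j(S)=1$ if and only if $T\subseteq S$.
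\end{proof}

The main task is now to construct short alternating sums of terms. These are monotone term decision lists~\cite{GLR01} whose outputs are required to alternate. We describe such a list by recording which position decides each argument.

\begin{definition}
Let $f$ be a Boolean function of $k$ variables. A \emph{ranking} of a family $\mathcal F\subseteq2^{[k]}$ for $f$ is a map $\pi:\mathcal F\to\{0,1,2,\ldots\}$ such that
\begin{enumerate}
\item $S\subseteq S'$ implies $\pi(S)\leq\pi(S')$,
\item $\pi(S)\equiv f(S)\pmod2$, and
\item every nonempty fiber $\pi^{-1}(j)$ has a least element under inclusion.
\end{enumerate}
If $\mathcal F=2^{[k]}$, we call $\pi$ a \emph{ranking of $f$}.
\end{definition}

\begin{fact}\label{f:rank}
$f\preceq c_m$ if and only if $f$ has a ranking with all values at most $m$.
\end{fact}

\begin{proof}
If $f=c_m(t_1,\ldots,t_m)$, put $t_0=\mu_\emptyset$ and $\pi(S)=\max\{j\mid t_j(S)=1\}$. The first two conditions are clear. If $\pi(S)=j$ and $t_j=\mu_T$, then $T\subseteq S$ and $j\leq\pi(T)\leq\pi(S)$, so $T$ is the least element of the fiber.

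Conversely, given $\pi$, let $t_j=\mu_T$ if $T$ is the least element of $\pi^{-1}(j)$, and let $t_j=0$ if that fiber is empty. Then $t_{\pi(S)}(S)=1$, and $t_j(S)=1$ implies $j\leq\pi(S)$. Hence $f=c_m(t_1,\ldots,t_m)$.
\end{proof}

Fix $f$ and a \emph{direction} $z\in[k]$. An \emph{edge} is a set $U\subseteq[k]-\{z\}$. Its \emph{endpoints} are $U$ and $U\cup\{z\}$, its \emph{layer} is $|U|$, and its \emph{type} is the two-bit string $f(U)f(U\cup\{z\})$. An edge is \emph{$0$-good} unless it has type $10$, and \emph{$1$-good} unless it has type $01$. So every edge is $\varphi$-good for at least one $\varphi\in\{0,1\}$. A layer is \emph{$\varphi$-bad} if it has no $\varphi$-good edge.

A set of $w$ edges is \emph{$(\varphi,\delta)$-rankable} if its $2w$ endpoints have a ranking with values in the $2w+\delta$ consecutive integers starting at $\varphi$. Shifting ranks by an even number gives two rules.
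\begin{description}
\item[Padding.] A $(\varphi,\delta)$-rankable set is both $(0,\delta+1)$-rankable and $(1,\delta+1)$-rankable.
\item[Concatenation.] Let $E$ be $(\varphi,\delta)$-rankable and let $E'$ be $((\varphi+\delta)\bmod2,\delta')$-rankable. If no edge of $E'$ is a subset of an edge of $E$, then $E\cup E'$ is $(\varphi,\delta+\delta')$-rankable.
\end{description}
If the set of all edges is $(0,\delta)$-rankable, then $f$ has a ranking with values at most $2^k+\delta-1$.

\begin{lemma}\label{l:anti}
An antichain of edges that contains a $\varphi$-good edge is $(\varphi,0)$-rankable.
\end{lemma}

\begin{proof}
Let $b$ be the number of its edges that are not $\varphi$-good. Give one $\varphi$-good edge the pair of integers $(\varphi,\varphi+2b+1)$. Give those $b$ edges the pairs $(\varphi+1,\varphi+2),\ldots,(\varphi+2b-1,\varphi+2b)$, and give the remaining edges the pairs $(\varphi+2b+2,\varphi+2b+3)$, and so on. Each endpoint $S$ takes the member of its pair that has parity $f(S)$. On an edge of type $00$ or $11$ the two endpoints get the same rank. On any other edge the smaller endpoint gets the smaller rank. Endpoints of different edges are incomparable and get different ranks.
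\end{proof}

Applying Lemma~\ref{l:anti} layer by layer may waste one rank per layer. To avoid this, we let a bad layer borrow good edges from its two neighboring layers. The next lemma chooses a direction for which there are enough edges to borrow.

\begin{lemma}\label{l:dir}
For $k\geq5$, the direction $z$ can be chosen so that the following holds. Whenever layer $i$ is $\varphi$-bad and $2\leq i\leq k-3$, there is a $z'\neq z$ such that $f=1-\varphi$ on all $i$-sets that avoid $z'$, and $f=\varphi$ on all $(i+1)$-sets that contain $z'$.
\end{lemma}

\begin{proof}
The conclusion says that layer $i$ is $\varphi$-bad in direction $z'$ as well. For each $i$ with $2\leq i\leq k-3$, if there is exactly one direction in which layer $i$ is $0$-bad or $1$-bad, discard that direction. At most $k-4$ directions are discarded; let $z$ be one that is not. If such a layer $i$ is $\varphi$-bad in direction $z$, it is then $\varphi'$-bad in some direction $z'\neq z$. Some $i$-set avoids both $z$ and $z'$, and its value is both $1-\varphi$ and $1-\varphi'$. So $\varphi'=\varphi$.
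\end{proof}

\begin{lemma}\label{l:run}
Let $k\geq5$, let $z$ be as in Lemma~\ref{l:dir}, and let $1\leq a\leq b\leq k-2$. Let $E$ consist of all edges in layers $a,\ldots,b$, except possibly one omitted edge, which lies in layer $a$ or layer $b$.
\begin{enumerate}
\item If $E$ has a $\varphi$-good edge in layer $a$ and one in layer $b$, then $E$ is $(\varphi,0)$-rankable.
\item If $E$ has a $\varphi$-good edge in layer $a$ or a $(1-\varphi)$-good edge in layer $b$, then $E$ is $(\varphi,1)$-rankable.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Here ``good'' and ``bad'' refer to $\varphi$. A bad layer $i$ of $E$ satisfies $a<i<b$, so Lemma~\ref{l:dir} provides a $z'$ for it. The \emph{lower candidates} of $i$ are the edges of layer $i-1$ that avoid $z'$. Its \emph{upper candidates} are the edges of layer $i+1$ that contain $z'$. All candidates are good. Their numbers are $\binom{k-2}{i-1}\geq3$ and $\binom{k-2}{i}\geq3$. In particular, no two bad layers of $E$ are adjacent.

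For each lower candidate $P$ there is an upper candidate $Q$ with $P\not\subseteq Q$: as $i+1\leq k-2$, we can make $Q$ avoid a given element of $P$. Likewise, for each upper candidate $Q$ there is a lower candidate $P\not\subseteq Q$: as $i-1\geq1$, we can put into $P$ an element outside $Q\cup\{z\}$.

We choose such a pair $P_i\not\subseteq Q_i$ for each bad layer $i$ so that all chosen edges are distinct and belong to $E$. If no edge of layer $b$ is omitted, treat the bad layers in increasing order and choose $P_i$ first. At that moment at most one edge of layer $i-1$ is omitted or already chosen, and none of layer $i+1$ is, so the choice is possible. If an edge of layer $b$ is omitted, use decreasing order and choose $Q_i$ first.

List the layers of $E$ in increasing order, remove the chosen edges from them, and replace each bad layer $i$ by the two sets
\[
\{P_i\}\cup\{U\text{ in layer }i\mid P_i\not\subseteq U\},
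\qquad
\{Q_i\}\cup\{U\text{ in layer }i\mid P_i\subseteq U\},
\]
in this order. Both are antichains, the second because $P_i\not\subseteq Q_i$. Every set in the list contains a good edge, since a layer that lost edges had at least three good ones and lost at most two, counting the omitted edge. No edge occurs in an earlier set than an edge of a lower layer. Now apply Lemma~\ref{l:anti} and concatenate.

2. In the first case, let $c$ be the last layer in which $E$ has a $\varphi$-good edge. By Part~1, the part of $E$ up to layer $c$ is $(\varphi,0)$-rankable, hence $(\varphi,1)$-rankable. Each later layer of $E$ is $(1-\varphi,0)$-rankable by Lemma~\ref{l:anti}, and we concatenate. In the second case, let $c$ be the first layer in which $E$ has a $(1-\varphi)$-good edge. Each earlier layer of $E$ is $(\varphi,0)$-rankable. The part from layer $c$ on is $(1-\varphi,0)$-rankable, hence $(\varphi,1)$-rankable, and we concatenate again.
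\end{proof}

\begin{theorem}\label{t:upper}
Every Boolean function $f$ of $k\geq1$ variables satisfies $f\preceq c_{R(k)+f(\emptyset)}$.
\end{theorem}

\begin{proof}
Adding $1$ to a ranking of $1-f$ gives a ranking of $f$, so assume $f(\emptyset)=0$. Then layer $0$ is $(0,0)$-rankable. By Lemma~\ref{l:anti} and padding, every layer is both $(0,1)$-rankable and $(1,1)$-rankable. This gives a ranking with values at most $2^k+k-2$, which equals $R(k)$ for $k\leq4$.

Let $k\geq5$, take $z$ from Lemma~\ref{l:dir}, and let $E$ be the set of edges in layers $1,\ldots,k-2$. By Lemma~\ref{l:run}(2), $E$ is $(\varphi,1)$-rankable for some $\varphi$, and hence $(0,2)$-rankable. So the set of all edges is $(0,3)$-rankable, and $f$ has a ranking $\pi$ with values at most $2^k+2$. This settles even $k$. It also settles odd $k$ when $f([k])=1$, because then the largest value $\pi([k])$ is odd.

Now let $k$ be odd and $f([k])=0$. Layer $k-1$ is then $(1,0)$-rankable, so it suffices to show that $E$ is $(0,1)$-rankable. Lemma~\ref{l:run}(2) shows this unless
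\begin{equation}\label{e:hard}
\text{all edges of layer $1$ have type $10$, and all edges of layer $k-2$ have type $01$.}
\end{equation}
Assume~\eqref{e:hard}. We will show that $E$ is $(1,-1)$-rankable; padding twice then completes the proof.

Consider edges $U\subset U'$ in layers $i$ and $i+1$, where $1\leq i\leq k-3$. We call them \emph{neighbors}. Let $E^-$ consist of layers $1,\ldots,i$ without $U$, and let $E^+$ consist of layers $i+1,\ldots,k-2$ without $U'$. By~\eqref{e:hard} and Lemma~\ref{l:run}(2), both are $(1,1)$-rankable. Consider the conditions
\begin{center}
(L) layer $i$ has at least two $1$-good edges,\\
(H) layer $i+1$ has at least two $0$-good edges.
\end{center}
By Lemma~\ref{l:run}(1), (L) makes $E^-$ $(1,0)$-rankable, and (H) makes $E^+$ $(0,0)$-rankable. Concatenating $E^-$, $\{U,U'\}$, and $E^+$ therefore shows that $E$ is $(1,-1)$-rankable in each of the following situations.
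\[
\begin{array}{c|l|c|c}
\text{Rule}&\text{Types of }(U,U')&\{U,U'\}\text{ is}&\text{Conditions}\\ \hline
\text{I}&(10,10),\ (11,10),\ (11,00),\ (11,11)&(1,-2)\text{-rankable}&\text{(L)}\\
\text{II}&(01,01),\ (00,01),\ (00,11),\ (00,00)&(0,-2)\text{-rankable}&\text{(H)}\\
\text{III}&(10,11),\ (11,01)&(1,-1)\text{-rankable}&\text{(L) and (H)}
\end{array}
\]
The ranking of the four endpoints is $2-f$ in Rule~I and $f$ in Rule~II. In Rule~III, the sets $U$, $U\cup\{z\}$, $U'$, $U'\cup\{z\}$ get the ranks $1,2,3,3$ and $1,1,2,3$, respectively.

Suppose that no rule applies to any pair of neighbors. We prove by induction that each odd layer $i\leq k-2$ has at most one edge whose type is not $10$. For $i=k-2$ this contradicts~\eqref{e:hard}. For $i=1$ it holds by~\eqref{e:hard}.

Let the claim hold for an odd $i\leq k-4$. Layer $i$ then has at least three $1$-good edges. Every edge of layer $i+1$ has at least two lower neighbors, and thus one of type $10$. By Rule~I, layer $i+1$ has no edge of type $10$. All its edges are therefore $0$-good, and Rule~III excludes type $11$. So layer $i+1$ has only the types $00$ and $01$.

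Assume that layer $i+2$ has two edges whose type is not $10$, that is, two $0$-good edges. By Rule~II it has no edge of type $01$. Hence all its edges are $1$-good, and $i+2\leq k-4$ by~\eqref{e:hard}. We show that they all have type $00$.
\begin{description}
\item[Case 1:] Layer $i+3$ has at most one $0$-good edge. Every edge of layer $i+2$ has at least three upper neighbors, and thus one of type $10$. Rule~I excludes the types $10$ and $11$ from layer $i+2$.
\item[Case 2:] Layer $i+3$ has at least two $0$-good edges. Rules~I and~III exclude type $11$ from layer $i+2$, so its types are $00$ and $10$, and type $00$ occurs. All upper neighbors of an edge of type $00$ have type $10$ by Rule~II. No upper neighbor of an edge of type $10$ has type $10$ by Rule~I. Thus edges of layer $i+2$ with a common upper neighbor have the same type. Any two sets of equal size are linked by a sequence of single exchanges, so the whole layer has type $00$.
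\end{description}
Rule~II now excludes type $00$ from layer $i+1$, so that layer is $1$-bad. By Lemma~\ref{l:dir}, $f=1$ on all $(i+2)$-sets containing some $z'\neq z$. One such set avoids $z$ and is thus an edge of layer $i+2$, whose type is $00$. This contradiction completes the induction.
\end{proof}

\begin{lemma}\label{l:parity}
If $s_k\preceq c_m$, then $m\geq R(k)$. If $1-s_k\preceq c_m$, then $m\geq R(k)+1$.
\end{lemma}

\begin{proof}
Let $\pi$ be a ranking of $s_k$, and let $T$ be the least element of the fiber of $S$. All sets between $T$ and $S$ have the same rank, and so their sizes have the same parity. Hence $T=S$, and $\pi$ is injective.

List the subsets of $[k]$ by increasing rank. Every set comes after its proper subsets. For $k\geq2$, the second and third sets are therefore singletons, and their ranks differ by at least $2$. The same gap occurs between the two sets just before $[k]$, which both have size $k-1$. For $k\geq3$ these two gaps are distinct. So $\pi([k])$ is at least $1$ for $k=1$, at least $4$ for $k=2$, and at least $2^k+1$ for $k\geq3$. Since $\pi([k])\equiv k\pmod 2$, we get $\pi([k])\geq R(k)$.

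A ranking of $1-s_k$ has only positive values, and subtracting $1$ gives a ranking of $s_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
By Theorem~\ref{t:crit}, the claims about C follow from Theorem~\ref{t:upper} and Lemma~\ref{l:parity}. Every $f$ is a sum of distinct monomials over $\mathrm{GF}(2)$ in exactly one way, so
\begin{equation}\label{e:anf}
f\preceq s_m\iff f\text{ has at most $m$ monomials over }\mathrm{GF}(2).
\end{equation}
There are at most $2^k-1+f(\emptyset)$ monomials, with equality for $x_1\vee\cdots\vee x_k$ and for its negation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:table}]
In each of the four families, the function of index $m$ arises from that of index $m+1$ by setting the last variable to $0$. There are only countably many separations to prove. So by Theorem~\ref{t:crit} it suffices to show that $\lambda$ is the least $m$ for which the generating functions satisfy $\preceq$.

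\emph{Entries equal to $k$.} All four functions of index $k$ take the value $j\bmod2$ at $[j]$, for $0\leq j\leq k$. At each of these $k$ changes of value, some term must switch from $0$ to $1$, so at least $k$ terms are needed. The same observation shows that substituting $\mu_{[1]},\ldots,\mu_{[k]}$ into any of the four functions yields $d_k$. The other upper bounds hold because $c_1=d_1=e_1=s_1$, $c_2=d_2=e_2$, and $c_3=e_3$.

\emph{Column SD.} We use~\eqref{e:anf}. Over $\mathrm{GF}(2)$ we have $c_k=c_{k-1}(1+x_k)+(k\bmod2)\,x_k$, and $c_{k-1}$ has no constant term. The number $n_k$ of monomials of $c_k$ thus satisfies $n_1=1$ and $n_k=2n_{k-1}+(k\bmod2)$. Hence $n_k=\lfloor2^{k+1}/3\rfloor$. Next,
\[
1+e_{2r}=\prod_{i=1}^r(1+x_{2i-1}+x_{2i-1}x_{2i})
\qquad\text{and}\qquad
1+e_{2r+1}=(1+e_{2r})(1+x_{2r+1})
\]
have $3^r$ and $2\cdot3^r$ monomials, including the constant $1$.

\emph{Column C.} The entry for $s_k$ is given by Theorem~\ref{t:upper} and Lemma~\ref{l:parity}. If $e_{2r}=c_m(t_1,\ldots,t_m)$, put $u=x_{2r+1}x_{2r+2}$. Then
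\[
e_{2r+1}=c_{m+1}(t_1,\ldots,t_m,x_{2r+1}),\qquad
e_{2r+2}=c_{2m+2}(t_1,\ldots,t_m,x_{2r+1},u,ut_1,\ldots,ut_m).
\]
Starting from $e_2=c_2$, this gives the upper bounds for $e_k$.

For the lower bounds, let $\pi$ be a ranking of $e_k$, let $r=\lfloor k/2\rfloor$, and put $Z_I=\bigcup_{i\in I}\{2i-1,2i\}$ for $I\subseteq[r]$. These sets have even ranks. Suppose that $\pi(Z_I)=\pi(Z_J)$ and $i\in I-J$. The least element of this fiber avoids $2i$, so $Z_I-\{2i\}$ lies in the fiber too. This is impossible, as $e_k(Z_I-\{2i\})=1$. So the $2^r$ ranks are distinct, and $\pi([2r])\geq2^{r+1}-2$. For odd $k$, the odd number $\pi([k])$ is larger still.

\emph{Column D.} Each of $s_k$ for $k\geq2$, and $c_k$ and $e_k$ for $k\geq3$, is $0$ at $\emptyset$ and $1$ at two different singletons. Suppose such a function equals $d_m(t_1,\ldots,t_m)$. It is not constant, so there is a first $j$ with $t_j(\emptyset)=0$. For the value to change, $t_j$ must be $1$ at both singletons, which contradicts~\eqref{e:term}.

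\emph{Column E.} We have $s_2=e_4(x_1,x_2,x_2,x_1)$, and $s_2\not\preceq e_3=c_3$ by Lemma~\ref{l:parity}. Each of $s_k$ for $k\geq3$ and $c_k$ for $k\geq4$ is $1$ at $\{1\}$ and $0$ at two different sets $\{1,a\}$ and $\{1,b\}$. Suppose such a function is a disjunction of expressions $t\wedge\neg u$ with terms $t$ and $u$. One of these expressions is true at $\{1\}$. Its $t$ remains true at $\{1,a\}$ and $\{1,b\}$, so its $u$ is true at both. Then $u(\{1\})=1$ by~\eqref{e:term}, a contradiction.
\end{proof}

\section{Sparse Turing-complete Sets for UP without a Collapse}\label{sec:sparse}

The unambiguous polynomial hierarchy~\cite{NR98} relative to $A$ has the levels $\USig_0^{p,A}=\Pt^A$ and $\USig_{k+1}^{p,A}=\UP^{\USig_k^{p,A}}$, and $\UPi_k^{p,A}$ consists of the complements of the sets in $\USig_k^{p,A}$. In its promise version~\cite{LR94,NR98}, the oracle machines need be unambiguous only on queries that are actually asked. About the promise classes we use only the inclusions $\mathcal U\Sigma_k^{p,A}\subseteq\Sigma_k^{p,A}$ and $\mathcal U\Delta_k^{p,A}\subseteq\Delta_k^{p,A}$.

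By \cite[Theorem~4.3]{HR97}, if UP has a sparse Turing-complete set, then $\USig_2^p\subseteq\mathcal U\Delta_2^p$, and $\USig_k^p\subseteq\mathcal U\Sigma_{k-1}^p$ for all $k\geq3$. Spakowski and Tripathi~\cite{ST07} later built an oracle relative to which both hierarchies are infinite (see also~\cite{ST09}). We show that they can be infinite even when UP has a tally Turing-complete set.

\begin{theorem}\label{t:sparse}
There are an oracle $A$ and a tally set $T\in\UP^A$ such that
\begin{enumerate}
\item $\UP^A\subseteq\Pt^{A\oplus T}$, and
\item $\USig_{k+1}^{p,A}\not\subseteq\Pi_k^{p,A\oplus T}$ for every $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is a relativized world in which UP has a sparse Turing-complete set and, for every $k\geq2$, the class $\USig_k^p$ is contained in none of $\UPi_k^p$, $\mathcal U\Delta_{k-1}^p$, and $\Sigma_{k-2}^p$. In that world the unambiguous polynomial hierarchy, its promise version, and the polynomial hierarchy are all infinite.
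\end{corollary}

\begin{proof}
Relative to $A$, all three classes lie in $\Pi_{k-1}^{p,A\oplus T}$, the first of them by Part~1. Apply Part~2.
\end{proof}

We need a circuit lower bound of the kind used by Sheu and Long~\cite{SL96} and in~\cite{ST07}. We include a proof, which follows Razborov's encoding argument~\cite{Raz95} for H{\aa}stad's switching lemma~\cite{Has86}.

Let $\mathcal T_k(M)$ be the tree of height $k$ in which nodes of height $1$ have $M$ children and higher nodes have $M^6$ children. Its $M^{6k-5}$ leaves are Boolean variables, and each inner node computes the NOR of its children. An assignment is \emph{legal} if every inner node has at most one child of value $1$. A \emph{$\Sigma_k(t)$-circuit} has at most $2^t$ gates of unbounded fan-in, arranged in $k$ alternating levels of ORs and ANDs with an OR on top. The inputs of its bottom gates are decision trees of depth at most $t$.

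\begin{lemma}\label{l:circuit}
Fix $k\geq1$. If $M$ is large enough and $1\leq t<M$, then no $\Sigma_k(t)$-circuit agrees with the root of $\mathcal T_k(M)$ on all legal assignments.
\end{lemma}

\begin{proof}
For $k=1$, some decision tree must accept the all-zero assignment. It still accepts when a leaf that it does not read is set to $1$, so the circuit errs.

Let $k\geq2$, and suppose that such a circuit exists. Call the nodes of height $1$ \emph{blocks}. A block is in \emph{state} $i\in[M]$ if just its $i$th leaf is $1$, and in state $0$ if all its leaves are $0$. We consider only assignments in which every block is in some state. A random restriction $\rho$ treats the blocks independently. It leaves a block \emph{free} with probability $M^{-4}$, and otherwise gives it a uniformly random nonzero state.

Fix a bottom gate. The gate or its negation is an ordered disjunction of conjunctions of at most $t$ literals. Discard the conjunctions that no choice of states satisfies. Each remaining conjunction involves at most $t$ blocks and allows a set of states for each. Since $t<M$, each of these sets includes a nonzero state.

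Under $\rho$, evaluate the gate as follows. Take the first conjunction that the known states do not falsify. If there is none, or if all its blocks are known, the value is determined. Otherwise query the states of all its unknown blocks in order, and repeat. Call $\rho$ \emph{deep} if some run of this procedure makes at least $t$ queries.

For a deep $\rho$, take the first such run and cut it off after $t$ queries. These queries fall into groups $B_1,\ldots,B_r$, arising from conjunctions $F_1,\ldots,F_r$. Extend $\rho$ to $\rho'$ by giving each block of $B_u$ the least nonzero state that $F_u$ allows. For each of the $t$ blocks, record its position in its conjunction, whether it ends its group, and the answer it received in the run. There are at most $(2t(M+1))^t$ possible records.

The record and $\rho'$ determine $\rho$. Indeed, $F_1$ is the first conjunction not falsified by $\rho'$, and the record then identifies $B_1$. Replace the states on $B_1$ by the recorded answers. Now $F_2$ is the first conjunction not falsified, and so on. Finally, freeing all the $B_u$ in $\rho'$ gives $\rho$. Since $\Pr[\rho]=(M/(M^4-1))^t\Pr[\rho']$, the probability that $\rho$ is deep is at most
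\[
\left(\frac{2tM(M+1)}{M^4-1}\right)^t\leq\left(\frac{2M}{M^2+1}\right)^t\leq4^{-t}\qquad(M\geq8).
\]
So with probability at least $1/2$, $\rho$ is deep for no bottom gate.

Each of the $M^{6(k-2)}$ nodes of height $2$ has $M^2$ free children in expectation. By the Chernoff bound, it has fewer than $M$ with probability at most $e^{-M^2/8}$. For large $M$, we can thus fix a $\rho$ that is deep for no bottom gate and leaves at least $M$ free blocks below each node of height $2$.

Keep $M$ free blocks below each such node, and put the other free blocks in state $1$. All blocks that are not kept now have value $0$. Allow each kept block only the states $0$ and $1$, in which it has value $1$ and $0$, and regard this value as a new variable. The tree becomes $\mathcal T_{k-1}(M)$, and its legal assignments yield legal assignments of $\mathcal T_k(M)$ with the same root value. Every bottom gate becomes a decision tree of depth less than $t$. We obtain a $\Sigma_{k-1}(t)$-circuit, contrary to the induction hypothesis.
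\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
The oracle will encode trees $\mathcal T_k(M)$. Each tree has a legal assignment unless a hidden flag is present. A machine that can ask $T$ about the flag may rely on legality. A UP machine cannot rule out the flag, and this will make its language easy.

Let $k_s$ be one more than the exponent of $2$ in $s$, so that every $k\geq1$ occurs infinitely often. Put $n_1=3$, $\ell_s=(6k_s-5)n_s$, and $n_{s+1}=2^{\ell_s}$. \emph{Segment $s$} consists of the strings of length $\ell_s+1$. Those beginning with $0$ are its \emph{flags}. Those beginning with $1$ name the $2^{\ell_s}$ leaves of $\mathcal T_{k_s}(2^{n_s})$. A set $G$ is \emph{admissible} if it has no strings outside the segments and, in each segment, either
\begin{itemize}
\item $G$ contains exactly one flag, and the leaves are arbitrary, or
\item $G$ contains no flag, and it gives the leaves a legal assignment.
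\end{itemize}
The oracle will be $A=H\oplus G$, where $H$ is PSPACE-complete and $G$ is admissible. Define
\begin{align*}
T&=\{0^{\ell_s+i}\mid 1\leq i\leq\ell_s+1,\text{ and $G$ has a flag in segment $s$ whose $i$th bit is $0$}\},\\
L_k&=\{0^{\ell_s}\mid k_s=k,\text{ $G$ has no flag in segment $s$, and the root of its tree has value $0$}\}.
\end{align*}
Different segments use different lengths in $T$, and $T\in\UP^A$. Queries to $T$ reveal whether a segment has a flag ($i=1$) and, if so, which one.

Let $V_h$ be the set of pairs $\langle0^{\ell_s},v\rangle$ such that segment $s$ has no flag and $v$ is a node of its tree with height $h$ and value $0$. Then $V_0\in\Pt^{A\oplus T}$. To accept $V_h$, check with $T$ that there is no flag, guess a child of $v$, and check with $V_{h-1}$ that the child has value $1$. Admissibility makes this machine unambiguous on all inputs. By induction $V_h\in\USig_h^{p,A\oplus T}$, and so
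\[
L_k\in\USig_k^{p,A\oplus T}\subseteq\USig_{k+1}^{p,A}.
\]

We construct $G$ in stages. Each stage extends, in an admissible way, a finite initial run of fixed segments. We interleave stages of two kinds.
\begin{description}
\item[Stage for an NPOM $N$:] If some admissible $G'$ extending the fixed segments makes $N^{H\oplus G'}$ have two accepting paths on some input, fix enough further segments as in $G'$ to preserve both paths. Otherwise do nothing.

\item[Stage for a $\Sigma_k^p$ predicate $\Phi$:] Here $\Phi$ consists of $k$ alternating polynomially bounded quantifiers, the first existential, followed by a deterministic polynomial-time machine with oracle $A\oplus T$. Choose a large unfixed $s$ with $k_s=k$, and give segment $s$ no flag. Give a flag and all-zero leaves to each other unfixed segment that precedes $s$ or that $\Phi(0^{\ell_s})$ can reach through $A$ or $T$. As a function of the leaves of segment $s$, $\Phi(0^{\ell_s})$ is now a $\Sigma_k(t)$-circuit with $t$ polynomial in $n_s$ (cf.~\cite{FSS84}). For large $s$, Lemma~\ref{l:circuit} with $M=2^{n_s}$ gives a legal assignment on which it differs from the root. Fix this assignment. Then $\Phi$ does not define $\overline{L_k}$.
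\end{description}
The stages of the second kind ensure that $L_k\notin\Pi_k^{p,A\oplus T}$, which proves Part~2.

For Part~1, let $N$ be unambiguous relative to $A$, and let $s_0$ be the number of segments fixed before its stage. Then $N$ is unambiguous relative to $H\oplus G'$ for every admissible $G'$ that agrees with $G$ on those segments. We decide $L(N^A)$ in polynomial time with oracle $A\oplus T$.

On input $x$, let $p$ be the time bound of $N$ on $x$, and let $s$ be the largest index with $\ell_s<p$. Later segments are out of reach, and the earlier ones contain at most $4n_s<4p$ strings in all, which we query. If $s$ does not exist, or $s\leq s_0$, or $2^{\ell_s}\leq2p$, we can query every segment within reach and then decide $x$ using $H$.

Otherwise, find the flags of segment $s$ in $G$ using $T$. Only the leaves of segment $s$ remain unknown. We claim that $N(x)$ has at most one accepting path under \emph{every} assignment to these leaves. If the segment has a flag, this holds because every assignment is admissible. If it has none, two accepting paths would together query at most $2p<2^{\ell_s}$ flags. Adding a flag that neither of them queries would give an admissible $G'$ that preserves both paths, which is impossible.

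We finish with the standard simulation of robustly unambiguous machines~\cite{BI87,HH90}. A \emph{potential path} is an accepting path of $N(x)$ under some assignment to these leaves, together with the answers it receives. By the claim, two distinct potential paths give opposite answers to some leaf. Repeat the following at most $p+1$ times. Use $H$ to find a potential path consistent with the leaves known so far, and reject if there is none. Query all leaves on this path, and accept if all its answers are correct. If no round accepts, reject.

The search takes polynomial space, so it can be done in polynomial time with $H$. Acceptance is clearly correct. Conversely, suppose that $N^A(x)$ has an accepting path. In each unsuccessful round, the chosen path disagrees with the true path on some leaf. That leaf was not yet known, since both paths are consistent with the known leaves. The true path queries at most $p$ leaves, so one of the $p+1$ rounds accepts.
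\end{proof}

\end{document}
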